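# Escape sequences in Banach–Lie groups: an exact criterion, and two problems of Badea, Devinck and Grivaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badea, Devinck and Grivaux proved that the Jamison sequences are exactly the sequences of exponents along which non-identity elements of every finite-dimensional Lie group escape a neighbourhood of the identity. We solve the corresponding problem for all Banach–Lie groups. The condition is that the lattice of integer relations of the sequence has a basis with bounded $\ell^1$ Gram–Schmidt heights. This is strictly stronger than the Jamison property: a single equidistributed sequence of almost linear growth fails in a quotient of every infinite-dimensional Banach space. For groups with a minimal metric the condition is strictly stronger again. Both problems posed by Badea, Devinck and Grivaux therefore have negative answers.

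## 1. Introduction

A *sequence* $S=(n_k)_{k\ge0}$ always means a strictly increasing sequence of integers with $n_0=1$. We identify it with its set of terms. Following [BDG], $S$ is *NSS* for a Hausdorff topological group $G$ if there is an identity neighbourhood $U$ such that
$$g^{n_k}\in U\ \text{ for all }k\quad\Longrightarrow\quad g=1 .$$

By a theorem of Badea and Grivaux [BG], $S$ is a *Jamison sequence* if and only if
$$\inf_{z\in\mathbb T\setminus\{1\}}\ \sup_k|z^{n_k}-1|>0 .$$
We take this as the definition. The infimum is the *Jamison constant*. A cube root of unity shows that it is at most $\sqrt3$.

A compatible left-invariant metric $d$ on $G$ is *minimal* if, near the identity, it is bounded by a multiple of every other such metric. Rosendal [R, Theorem 2 of the arXiv version] proved that this holds if and only if there are $\varepsilon>0$ and $K\geq1$ such that, for all $g\in G$ and $k\ge1$,
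$$k\,d(g,1)\le\varepsilon\quad\Longrightarrow\quad k\,d(g,1)\le K\,d(g^k,1). \tag{1}$$
Every connected Banach–Lie group has a minimal metric [ADM]. For a Banach space modulo a discrete subgroup this is immediate from (1).

### Previously known results

The sequence $(2^k)$ was treated by Gotô and Yamabe [GY] for Lie groups and by Chernoff [C] for normed algebras. The strongest results I know of are those of Badea, Devinck and Grivaux.

* **(K1)** $S$ is NSS for all finite-dimensional Lie groups if and only if it is a Jamison sequence [BDG, Theorem 2.2].
* **(K2)** Jamison sequences are NSS for every group with a continuous injective homomorphism into the invertible group of a real or complex Banach algebra [BDG, Corollary 2.5].
* **(K3)** If $\sup_k n_{k+1}/n_k<\infty$, then $S$ is NSS for all Banach–Lie groups and for all groups with a minimal metric [BDG, Theorem 2.9].

They asked whether every Jamison sequence is NSS for all Banach–Lie groups [BDG, Problem 2.6], and for all groups with a minimal metric [BDG, Problem 2.8]. To my knowledge both problems have remained open.

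### New results

Let $c_{00}$ be the space of finitely supported real sequences, with the $\ell^1$ norm and unit vectors $\delta_0,\delta_1,\dots$. The *relation lattice* of $S$ is
$$\Lambda=\Big\{\lambda\in c_{00}:\ \lambda_k\in\mathbb Z\text{ for all }k,\ \ \sum_k\lambda_kn_k=0\Big\}.$$
It is free abelian, with basis $\rho_k=\delta_k-n_k\delta_0$ for $k\ge1$. Define the *height* of $S$ by
$$h(S)=\inf_{(b_m)}\ \sup_{m\ge1}\ \operatorname{dist}_{\ell^1}\big(b_m,\ \operatorname{span}_{\mathbb R}(b_1,\dots,b_{m-1})\big),$$
where the infimum runs over all ordered $\mathbb Z$-bases $(b_m)_{m\ge1}$ of $\Lambda$. Nonzero relations have norm at least $3$, so $3\le h(S)\le\infty$.

**Theorem A.** *For a sequence $S$ the following are equivalent.*

1. *$S$ is NSS for every Banach–Lie group.*
2. *$S$ is NSS for $E/\Gamma$ whenever $E$ is a separable real Banach space and $\Gamma$ is a discrete subgroup.*
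3. *$h(S)<\infty$.*

*Moreover,*
$$\inf_{E,\Gamma,x}\ \sup_k\operatorname{dist}(n_kx,\Gamma)=\frac1{h(S)}. \tag{2}$$
*Here $E$ ranges over real Banach spaces, $\Gamma$ over subgroups whose nonzero elements have norm at least $1$, and $x$ over $E\setminus\Gamma$.*

For example, suppose $n_k/n_{k-1}\le c$ for all $k\geq 1$. With $\rho_0=0$ we have
$$\rho_k-\frac{n_k}{n_{k-1}}\rho_{k-1}=\delta_k-\frac{n_k}{n_{k-1}}\delta_{k-1},$$
so $h(S)\le c+1$. This recovers the Banach–Lie part of (K3). Equality holds for $n_k=c^k$, as one sees from (2) with $E=\mathbb R$, $\Gamma=\mathbb Z$ and $x=1/(c+1)$.

**Theorem B.** *Let $\omega:\{0,1,2,\dots\}\to[1,\infty)$ tend to infinity. There is a sequence $S$ with the following properties.*

* *(a) $n_k\le(k+1)\,\omega(k)$ for all $k$.*
* *(b) $\frac1N\sum_{k<N}z^{n_k}\to0$ for every $z\in\mathbb T\setminus\{1\}$. In particular, $S$ is a Jamison sequence with the largest possible constant $\sqrt3$.*
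* *(c) Every infinite-dimensional Banach space $E$ has a discrete subgroup $\Gamma$ such that $S$ is not NSS for the Banach–Lie group $E/\Gamma$.*

This answers both problems negatively, already for abelian groups modelled on Hilbert space. Together with (K1), it shows that a Banach space is finite-dimensional if and only if every Jamison sequence is NSS for every Lie group modelled on it. The growth bound (a) is optimal (Remark 3.3).

**Theorem C.** *There are a sequence $S$ with $h(S)\le4$ and a connected abelian Polish group $G$ with a minimal metric such that $S$ is not NSS for $G$. No continuous homomorphism from this group into a Banach–Lie group is injective on an identity neighbourhood.*

Thus both of the following inclusions are strict:
$$\{\text{NSS for all groups with a minimal metric}\}\subsetneq\{\text{NSS for all Banach–Lie groups}\}\subsetneq\{\text{Jamison}\}.$$
I do not obtain an arithmetic description of the smallest class.

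The last result shows where the obstruction in Theorem B lies.

**Proposition D.** *Let $G$ be a Banach–Lie group, and let $\mathfrak z$ be the centre of its Lie algebra. Suppose that the group $\Pi=\{X\in\mathfrak z:\exp X=1\}$ is finitely generated, as happens whenever $\dim\mathfrak z<\infty$. Then every Jamison sequence is NSS for $G$.*

The definition of $h$ is modelled on the Gram–Schmidt estimates of lattice reduction [LLL]. Theorem B was suggested by Banaszczyk's discovery [Ba] that a Banach space modulo a discrete subgroup can have no nontrivial continuous characters. We use no results from these two papers. Standard facts about $\exp$ and $\operatorname{Ad}$ can be found in [Bo, Chapter III].

## 2. Proof of Theorem A

**Lemma 2.1.** *If $1<L<h(S)$, there is a linear subspace $V\subset c_{00}$ such that*

* *(i) every $\lambda\in\Lambda$ with $\operatorname{dist}(\lambda,V)<L$ belongs to $V$;*
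* *(ii) $\operatorname{dist}(\delta_0,V)>0$.*

*Proof.* List the elements of $\Lambda$ so that each occurs infinitely often. Start with $W=\{0\}$ and go through the list. Whenever the current vector $\lambda$ satisfies $0<\operatorname{dist}(\lambda,W)<L$, replace $W$ by $W+\mathbb R\lambda$. Let $V$ be the union of the resulting finite-dimensional spaces.

If $\operatorname{dist}(\lambda,V)<L$, then $\operatorname{dist}(\lambda,W)<L$ from some step on. So $\lambda$ lies in $W$ after its next occurrence. This proves (i).

Suppose (ii) fails. Then $\operatorname{dist}(\rho_k,V)\le1<L$ for all $k$, so $\Lambda\subset V$ by (i). Let $\lambda^{(1)},\lambda^{(2)},\dots$ be the vectors that were adjoined, and let $W_m$ be the span of the first $m$.

The group $\Lambda\cap W_m$ is free abelian of rank $m$. Its quotient by $\Lambda\cap W_{m-1}$ is torsion-free, hence infinite cyclic. Lift a generator of this quotient to $b_m\in\Lambda\cap W_m$. Then $(b_m)$ is a basis of $\Lambda$, and $b_1,\dots,b_m$ span $W_m$. Modulo $W_{m-1}$, the vector $\lambda^{(m)}$ is a nonzero integer multiple of $b_m$. Hence
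$$\operatorname{dist}(b_m,W_{m-1})\le\operatorname{dist}(\lambda^{(m)},W_{m-1})<L .$$
This gives $h(S)\le L$, a contradiction. ∎

**Lemma 2.2.** *Assume $h(S)<\infty$, and let $r>0$. Let $y_0,y_1,\dots$ be vectors in a normed space with $\sup_k\|y_k\|<r/h(S)$. Suppose that for each $\lambda\in\Lambda$ the vector $\sum_k\lambda_ky_k$ is either zero or of norm at least $r$. Then $y_0=0$.*

*Proof.* Define a linear map $T$ on $c_{00}$ by $T\delta_k=y_k$, so that $\|T\|=\sup_k\|y_k\|$. Choose a basis $(b_m)$ of $\Lambda$ with
$$\|T\|\cdot\operatorname{dist}\big(b_m,\operatorname{span}(b_1,\dots,b_{m-1})\big)<r\qquad\text{for all }m.$$
If $T$ vanishes on $b_1,\dots,b_{m-1}$, then $\|Tb_m\|<r$, and hence $Tb_m=0$. By induction $T$ vanishes on $\Lambda$. Thus $y_k=n_ky_0$ for all $k$. Since $(y_k)$ is bounded, $y_0=0$. ∎

**Proof of formula (2).** Suppose that $\sup_k\operatorname{dist}(n_kx,\Gamma)<1/h(S)$. Choose $y_k\in n_kx+\Gamma$ with $\sup_k\|y_k\|<1/h(S)$. For $\lambda\in\Lambda$ we have $\sum\lambda_ky_k\in\Gamma$. Lemma 2.2 with $r=1$ gives $y_0=0$, so $x\in\Gamma$. This proves the inequality $\ge$.

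Conversely, let $1<L<h(S)$ and take $V$ from Lemma 2.1. Let $E_L=\ell^1/\overline V$, with the quotient norm divided by $L$. Let $\Gamma_L$ and $x_L$ be the images of $\Lambda$ and $\delta_0$. By (i), nonzero elements of $\Gamma_L$ have norm at least $1$. By (ii), $0<\|x_L\|\le1/L<1$, so $x_L\notin\Gamma_L$. Since $\delta_k-n_k\delta_0\in\Lambda$, we have
$$\operatorname{dist}(n_kx_L,\Gamma_L)\le1/L\qquad\text{for all }k .$$
Letting $L$ increase to $h(S)$ proves the inequality $\le$.

**Proof of the equivalences.** Clearly 1 implies 2.

To see that 2 implies 3, suppose $h(S)=\infty$. Let $E$ be the $c_0$-sum of the spaces $E_L$ for $L=2,3,\dots$, and let $\Gamma$ be the algebraic direct sum of the groups $\Gamma_L$. Then $E$ is separable and $\Gamma$ is discrete. The elements $x_L$ show that $S$ is not NSS for $E/\Gamma$.

To see that 3 implies 1, let $G$ be a Banach–Lie group with Lie algebra $\mathfrak g$. Choose $r>0$ so that $\exp$ maps the open ball $B_r\subset\mathfrak g$ homeomorphically onto an open set. Choose $0<\varepsilon<r/h(S)$ so that $\|\operatorname{Ad}(\exp X)\|\le2$ for $X\in B_\varepsilon$. Note that $2\varepsilon<r$.

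Let $X,Y\in B_\varepsilon$, and suppose that $\exp X$ and $\exp Y$ commute. Then $\operatorname{Ad}(\exp X)Y$ and $Y$ lie in $B_r$ and have the same exponential, so they are equal. Hence $\exp X$ commutes with $\exp(tY)$ for all real $t$. The same argument, applied to $tY$ and $X$ for $|t|\le1$, gives $\operatorname{Ad}(\exp tY)X=X$. Differentiating at $t=0$ gives $[Y,X]=0$.

Now suppose that $g^{n_k}=\exp X_k$ with $X_k\in B_\varepsilon$ for all $k$. By the previous paragraph the $X_k$ commute. So for $\lambda\in\Lambda$,
$$\exp\Big(\sum_k\lambda_kX_k\Big)=g^{\sum_k\lambda_kn_k}=1 .$$
Thus $\sum\lambda_kX_k$ is zero or has norm at least $r$. Lemma 2.2 gives $X_0=0$, that is, $g=1$. The neighbourhood $\exp B_\varepsilon$ therefore shows that $S$ is NSS for $G$. ∎

## 3. Proof of Theorem B

We build $S$ by alternating long arithmetic progressions with finite sets that have no short relations. The progressions keep the growth slow, and the finite sets produce equidistribution. Write $e(t)=e^{2\pi it}$.

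### 3.1. Two lemmas

**Lemma 3.1.** *For every integer $R\ge2$ there are $r\ge1$, positive integers $a_1,\dots,a_r$, and $b_1,\dots,b_r\in\{1,\dots,R^2\}$ such that*

* *(i) $\sum_ic_ia_i\ne0$ for all $c\in\mathbb Z^r$ with $0<\|c\|_1\le R^2$;*
* *(ii) $\big|1+\sum_{i=1}^re(a_i\alpha+b_i\theta)\big|\le3r/R$ for all real $\alpha,\theta$ with $\operatorname{dist}(\theta,\mathbb Z)\ge1/R$.*

*Proof.* Take $r\ge2R$, and put $A=(2r+1)^{R^2}$. There are fewer than $A$ vectors $c$ as in (i). Choose $a_1,\dots,a_r\in\{1,\dots,A\}$ successively. Each $c$ whose last nonzero coordinate is $c_i$ excludes at most one value of $a_i$. So we can arrange (i).

Choose the $b_i$ independently and uniformly in $\{1,\dots,R^2\}$. If $\operatorname{dist}(\theta,\mathbb Z)\ge1/R$, summing a geometric series gives $|\mathbb E\,e(b_i\theta)|\le1/(2R)$. Put
$$F(\alpha,\theta)=\frac1r\sum_{i=1}^r\big(e(a_i\alpha+b_i\theta)-\mathbb E\,e(a_i\alpha+b_i\theta)\big).$$

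By Hoeffding's inequality [H], the mean of $r$ independent variables in $[-1,1]$ deviates from its expectation by more than $t$ with probability at most $2e^{-rt^2/2}$. Applying this to real and imaginary parts gives, at each point,
$$\mathbb P\big(|F(\alpha,\theta)|>1/R\big)\le4e^{-r/(8R^2)} .$$

Take the square grid of spacing $1/(26AR)$ in $(\mathbb R/\mathbb Z)^2$. For fixed $R$, its size is polynomial in $r$. So for large $r$, some choice of the $b_i$ gives $|F|\le1/R$ on the whole grid. The function $F$ is $4\pi A$-Lipschitz in each variable, so $|F|\le2/R$ everywhere. The expression in (ii) is then at most $1+2r/R+r/(2R)\le3r/R$. ∎

**Lemma 3.2.** *Let $E$ be an infinite-dimensional Banach space, and let $(H_i)$ be a countable family of finite-dimensional real Euclidean spaces. There are real-linear maps $J_i:H_i\to E$ such that, for all finitely supported families $x_i\in H_i$,*
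$$\max_i\|x_i\|_2\le\Big\|\sum_iJ_ix_i\Big\|\le8\sum_i\|x_i\|_2 .$$

*Proof.* Regard $E$ as a real space. We use two classical theorems (see [AK]). By Mazur's theorem, $E$ contains a basic sequence with basis constant at most $2$. By Dvoretzky's theorem, every normed space of sufficiently large dimension contains a $2$-isomorphic copy of $H_i$.

So we can choose $J_i$ with $4\|x\|_2\le\|J_ix\|\le8\|x\|_2$, with ranges in the spans of successive disjoint finite blocks of the basic sequence. The projection onto each block has norm at most $4$, which gives the lower bound. The upper bound is the triangle inequality. ∎

### 3.2. The sequence

For $j\ge1$ put $R_j=2^j$. Let $r_j$, $a_{j,i}$, $b_{j,i}$ be given by Lemma 3.1 for $R=R_j$. Set
$$A_j=\max_ia_{j,i},\qquad\kappa_j=2R_j+R_j^4+1,\qquad C_j=2R_j+R_j^2(\kappa_jA_j+R_j^2)+1 .$$
With these constants fixed, choose integers $p_j\ge2$ such that
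$$\omega(k)\ge2C_1\cdots C_j\qquad\text{whenever }k+1\ge p_j. \tag{3}$$
Define
$$Q_1=1,\qquad P_j=p_jQ_j,\qquad Q_{j+1}=C_jP_j,$$
$$d_{j,0}=0,\qquad d_{j,i}=\kappa_jP_ja_{j,i}+b_{j,i}\quad(1\le i\le r_j).$$
Then $0\le d_{j,i}\le(\kappa_jA_j+R_j^2)P_j$. For fixed $j$, the $a_{j,i}$ are positive and, by Lemma 3.1(i), distinct. So the numbers $d_{j,0},\dots,d_{j,r_j}$ differ pairwise by at least $\kappa_jP_j-R_j^2\ge P_j$.

Define finite sets $Y_1\subset X_1\subset Y_2\subset X_2\subset\cdots$ by
$$Y_1=\{0\},\qquad X_j=Y_j+\{0,Q_j,\dots,(p_j-1)Q_j\},\qquad Y_{j+1}=X_j+\{d_{j,0},\dots,d_{j,r_j}\}.$$
By induction, $Y_j\subset[0,Q_j)$ and $X_j\subset[0,P_j)$. Hence each set in the chain is a union of translates of its predecessor lying in disjoint intervals, and the predecessor itself comes first.

Let $S_0$ be the union of the chain, and let $S=S_0\setminus\{0\}$. Since $X_1=\{0,\dots,p_1-1\}$, we have $n_0=1$.

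**Proof of (a).** If $n_k<P_1$, then $n_k=k+1$. Otherwise $P_j\le n_k<P_{j+1}$ for some $j$. The set $S_0\cap[0,n_k)$ has $k+1$ elements. It contains the disjoint sets
$$X_j+uQ_{j+1},\qquad0\le u<\max\big(1,\lfloor n_k/Q_{j+1}\rfloor\big).$$
Also $|X_j|\ge p_1\cdots p_j=Q_{j+1}/(C_1\cdots C_j)$. Therefore $k+1\ge p_j$ and $k+1\ge n_k/(2C_1\cdots C_j)$. Now (3) gives (a).

**Proof of (b).** Let $\theta\notin\mathbb Z$, and take $j$ with $\operatorname{dist}(\theta,\mathbb Z)\ge1/R_j$. The average of $e(n\theta)$ over $Y_{j+1}$ is the product of its averages over $X_j$ and over $\{d_{j,0},\dots,d_{j,r_j}\}$. By Lemma 3.1(ii) with $\alpha=\kappa_jP_j\theta$, it has modulus at most $3/R_j$.

In increasing order, $S_0$ is a concatenation of translates of the finite set $Y_{j+1}$. Thus
$$\limsup_{N\to\infty}\Big|\frac1N\sum_{k<N}e(n_k\theta)\Big|\le\frac3{R_j}.$$
Letting $j\to\infty$ proves the convergence in (b).

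By Weyl's criterion, $(z^{n_k})$ is then dense in the closed subgroup generated by $z$. Every nontrivial closed subgroup of $\mathbb T$ contains a point at distance at least $\sqrt3$ from $1$. So the Jamison constant is $\sqrt3$.

### 3.3. Proof of (c)

For $j\ge1$, let $Z_j$ be the group of finitely supported families
$$z=(m,\ c_j,\ u_{j+1},\ c_{j+1},\ u_{j+2},\dots),\qquad m,u_l\in\mathbb Z,\quad c_l\in\mathbb Z^{r_l}.$$
Define a homomorphism $w_j:Z_j\to\mathbb Z$ by
$$w_j(z)=m+\sum_{l\ge j}\sum_{i=1}^{r_l}c_{l,i}d_{l,i}+\sum_{l>j}u_lQ_l .$$

**Claim.** *Suppose that $|m|\le R_jP_j$, and that $|u_l|\le R_lp_l$ and $\|c_l\|_2\le R_l$ for all $l$. If $w_j(z)=0$, then $z=0$.*

Since $c_l$ is integral, $\|c_l\|_1\le\|c_l\|_2^2\le R_l^2$. Add up the contributions to $w_j(z)$ in the order $m,c_j,u_{j+1},c_{j+1},\dots$. By induction:

* the sum of the contributions preceding $c_l$ has modulus at most $2R_lP_l$;
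* the sum of those preceding $u_{l+1}$ has modulus at most $2R_lP_l+R_l^2(\kappa_lA_l+R_l^2)P_l<Q_{l+1}$.

The induction continues because $Q_{l+1}+|u_{l+1}|Q_{l+1}\le2R_{l+1}P_{l+1}$.

By Lemma 3.1(i), a nonzero $c_l$ contributes at least $\kappa_lP_l-R_l^4>2R_lP_l$ in modulus. A nonzero $u_{l+1}$ contributes at least $Q_{l+1}$. So the contribution of the last nonzero entry of $z$ cannot be cancelled by the earlier ones. This proves the claim.

Let $E$ be infinite-dimensional. Apply Lemma 3.2 with a separate Euclidean space for each entry of each $Z_j$: a line for $m$, a line for each $u_l$, and $\mathbb R^{r_l}$ for each $c_l$. Call the corresponding maps $J_j$, $J'_{j,l}$ and $J''_{j,l}$. Put
$$\Phi_j(z)=J_j\Big(\frac m{R_jP_j}\Big)+\sum_{l>j}J'_{j,l}\Big(\frac{u_l}{R_lp_l}\Big)+\sum_{l\ge j}J''_{j,l}\Big(\frac{c_l}{R_l}\Big).$$
The sum $\Phi:\bigoplus_jZ_j\to E$ of these maps is injective. Define
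$$\Gamma=\Phi\Big(\bigoplus_j\ker w_j\Big).$$

If an element $\sum_j\Phi_j(z_j)$ of $\Gamma$ has norm at most $1$, then by Lemma 3.2 each $z_j$ satisfies the hypotheses of the claim. So the element is zero, and $\Gamma$ is discrete.

Let $x_j=\Phi_j(1,0,0,\dots)$. Since $\Phi$ is injective and $w_j(1,0,0,\dots)=1$, we have $x_j\notin\Gamma$.

By construction, every $s\in S$ equals $w_j(z)$ for some $z$ in which $m\in X_j\subset[0,P_j)$, each $u_l$ lies in $[0,p_l)$, and each $c_l$ is zero or a unit vector. Then $sx_j-\Phi_j(z)\in\Gamma$, so
$$\operatorname{dist}(sx_j,\Gamma)\le\|\Phi_j(z)\|\le16\sum_{l\ge j}2^{-l}=2^{5-j}.$$
This bound is uniform in $s\in S$ and tends to zero with $j$. Hence $S$ is not NSS for $E/\Gamma$. ∎

**Remark 3.3 (optimality of the growth bound).** If $\liminf n_k/k<\infty$, then $S$ is NSS for every group without small subgroups, and in particular for every Banach–Lie group.

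The argument is standard. The set $S$ has upper density $\delta>0$, so at most $1/\delta$ of its translates can be pairwise disjoint. A maximal disjoint family gives a finite set $F$ with $\mathbb Z=F+S-S$. Since $1\in S$, there is $N$ such that every integer is a sum of at most $N$ elements of $\pm S$. Choose a symmetric identity neighbourhood $U$ such that $U^N$ contains no nontrivial subgroup. If $g^s\in U$ for all $s\in S$, then $\langle g\rangle\subset U^N$, so $g=1$.

## 4. Proof of Theorem C

The terms of $S$ will label the edges of a family of long cylinders. Relations of length at most four link the two ends of each cylinder, which forces $h(S)\le4$. On the other hand, a single instance of (1) involves too few edges to meet every layer of a cylinder.

### 4.1. The sequence

We construct a directed multigraph and a list of integers $1=\tau_0<\tau_1<\cdots$ in stages $l=1,2,\dots$.

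At stage $l$, first append a number $q_l$ to the list. Then create the vertices
$$V_l=\{(l,t,u):\ 1\le t\le2l+1,\ u\in\mathbb Z/q_l\mathbb Z\},$$
and append one number $T(v)$ to the list for each $v\in V_l$. The only requirement is that every number $\tau_i$ appended at stage $l$ satisfies
$$\tau_i>2l\,(\tau_0+\dots+\tau_{i-1}). \tag{4}$$
There is one further vertex $o$, with $T(o)=0$. We interpret every symbol $(l,0,u)$ as $o$.

Write $H=2l+1$. The edges of stage $l$ and their weights $\sigma$ are as follows.

* *Horizontal edges* $\alpha_{t,u}:(l,t,u)\to(l,t,u+1)$, for $1\le t\le H$, have weight $1$.
* *Vertical edges* $\beta_{t,u}:(l,t-1,u)\to(l,t,u)$, for $1\le t\le H$, have weight $0$. For fixed $t$ they form *layer $t$*.
* *Chords* $\gamma_u:(l,H,0)\to(l,H,u\bmod q_l)$, for integers $2\le u\le q_l$, have weight $u$. The last chord is a loop, which we call $y_l$.

For an edge $\eta$ put
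$$w(\eta)=\sigma(\eta)+T(\operatorname{head}\eta)-T(\operatorname{tail}\eta).$$
Let $S$ consist of $1$ and all nonzero numbers $|w(\eta)|$. It is infinite, since $w(y_l)=q_l$.

**Lemma 4.1.** $h(S)\le4$.

*Proof.* Fix $l$, and adopt the conventions $w(\alpha_{0,u})=1$ and $\gamma_1=\alpha_{H,0}$. Then
$$w(\alpha_{t,u})-w(\alpha_{t-1,u})-w(\beta_{t,u+1})+w(\beta_{t,u})=0\qquad(1\le t\le H,\ u\in\mathbb Z/q_l\mathbb Z),$$
$$w(\gamma_u)-w(\gamma_{u-1})-w(\alpha_{H,u-1})=0\qquad(2\le u\le q_l).$$
Replace each value $w(\cdot)=\pm n_k$ by $\pm\delta_k$. The left-hand sides become elements of $\Lambda$ of norm at most $4$. Their sum telescopes to $\delta_k-q_l\delta_0$, where $n_k=q_l$.

If $h(S)>4$, apply Lemma 2.1 with $4<L<h(S)$. By (i), $V$ contains all relations of norm at most $4$. So $\operatorname{dist}(\delta_0,V)\le1/q_l$ for every $l$, which contradicts (ii). ∎

### 4.2. Norms on the integers

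A *chain* is a finitely supported real function $a$ on the edges. Put $w(a)=\sum_\eta a(\eta)w(\eta)$. Let $\partial a(v)$ be the inflow minus the outflow at the vertex $v$.

We use the classical integrality property of network flows:

> If $\partial a$ is integer-valued, there is an integer chain $a'$ with $\operatorname{supp}a'\subset\operatorname{supp}a$, $\ \partial a'=\partial a$ and $\|a'\|_1\le\|a\|_1$.

To prove it, consider the subgraph of edges with non-integer coefficients. It has no vertex of degree one. So if it is nonempty, it contains an undirected cycle, possibly a loop. Add a multiple of the unit flow around this cycle. The norm depends affinely on that multiple until some coefficient becomes an integer. Move in a direction that does not increase the norm until this happens, and repeat.

Fix $j\ge1$. Let $M_j$ be the sum of all the numbers $\tau_i$ preceding $q_j$ in the list. For $n\in\mathbb Z$ define
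$$\nu_j(n)=\min\Big\{\frac{|m|}{M_j}+\|c\|_1:\ n=m+w(c)\Big\},$$
where $m\in\mathbb Z$ and $c$ is an integer chain on the edges of stages $l\ge j$.

The function $\nu_j$ is symmetric and subadditive, and $1/M_j\le\nu_j(n)\le|n|$ for $n\ne0$. Edges of stages $l<j$ satisfy $|w(\eta)|\le M_j$. Hence
$$\nu_j(s)\le1\qquad\text{for all }s\in S. \tag{5}$$

**Lemma 4.2.** *If $k\ge1$ and $k\nu_j(n)\le j$, then $k\nu_j(n)\le3\nu_j(kn)$.*

*Proof.* Choose minimizing pairs $(m,c)$ for $n$ and $(m',c')$ for $kn$. Note that $\nu_j(kn)\le k\nu_j(n)\le j$.

*Step 1: cutting the cylinders.* The chains $c$ and $c'$ use at most $2j$ edges altogether. So for every $l\ge j$, one of the $2l+1$ layers of stage $l$, say layer $t_l$, is used by neither. Delete these layers from the graph formed by the stages $l\ge j$.

The remaining graph $\mathcal G$ is a disjoint union of one *lower part*, which contains $o$, and one *upper part* $\mathcal U_l$ for each $l\ge j$. The vertices of $\mathcal U_l$ are the $(l,t,u)$ with $t\ge t_l$. All chords lie in upper parts. For a chain $a$ on $\mathcal G$ put
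$$\varphi(a)=\sum_{\eta\text{ lower}}\sigma(\eta)a(\eta),\qquad\psi_l(a)=\frac1{q_l}\sum_{\eta\in\mathcal U_l}\sigma(\eta)a(\eta).$$
Then
$$|\varphi(a)|+\sum_l|\psi_l(a)|\le\|a\|_1, \tag{6}$$
$$w(a)=\varphi(a)+\sum_lq_l\psi_l(a)+\sum_vT(v)\,\partial a(v). \tag{7}$$
On $\mathcal U_l$, the weight of an edge is congruent modulo $q_l$ to the change in the coordinate $u$ along it. Therefore
$$\psi_l(a)\in\mathbb Z\quad\text{if $a$ is an integer chain and $\partial a$ vanishes on }V_l. \tag{8}$$

*Step 2: comparing the two representations.* Put $z=kc-c'$ and $\mu=km-m'+\varphi(z)$. Since
$$\frac{|km-m'|}{M_j}+\|z\|_1\le2j,$$
we have $|\mu|\le2jM_j$, and all the numbers $\psi_l(z)$ and $\partial z(v)$ have modulus at most $2j$. Since $km-m'+w(z)=0$, formula (7) gives
$$\mu+\sum_{l\ge j}\Big(\psi_l(z)\,q_l+\sum_{v\in V_l}\partial z(v)\,T(v)\Big)=0 .$$
The sum is a finite linear combination of the numbers $\tau_i\ge q_j$.

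Suppose that some coefficient is nonzero, and consider the largest $\tau_i$ with a nonzero coefficient. That coefficient is an integer. This is clear if $\tau_i=T(v)$. If $\tau_i=q_l$, it follows from (8), because the numbers $T(v)$ with $v\in V_l$ come later in the list. Using the definition of $M_j$, we obtain
$$\tau_i\le2j(\tau_0+\dots+\tau_{i-1}),$$
which contradicts (4).

So all the coefficients vanish, and hence $\mu=0$. Also $\partial z(o)=0$, because the values of $\partial z$ sum to zero. We have shown that
$$\partial c'=k\,\partial c,\qquad\psi_l(c')=k\psi_l(c),\qquad m'+\varphi(c')=k\big(m+\varphi(c)\big). \tag{9}$$

*Step 3: dividing by $k$.* The real chain $c'/k$ has the integer boundary $\partial c$. By integrality of flows, there is an integer chain $c''$ on $\mathcal G$ with $\partial c''=\partial c$ and $\|c''\|_1\le\|c'\|_1/k$.

By (8), each $\psi_l(c-c'')$ is an integer. By (7),
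$$n=\big(m+\varphi(c-c'')\big)+w\Big(c''+\sum_l\psi_l(c-c'')\,y_l\Big).$$
This is an admissible representation of $n$. Using (6), (9) and $M_j\geq1$, we get
$$\begin{aligned}
\nu_j(n)&\le\frac{|m+\varphi(c)|}{M_j}+\sum_l|\psi_l(c)|+2\|c''\|_1\\
&\le\frac1k\Big(\frac{|m'+\varphi(c')|}{M_j}+\sum_l|\psi_l(c')|+2\|c'\|_1\Big)\\
&\le\frac1k\Big(\frac{|m'|}{M_j}+3\|c'\|_1\Big)\le\frac3k\,\nu_j(kn).
\end{aligned}$$
This proves the lemma. ∎

### 4.3. The group

Let $F$ be the closed subgroup of integer-valued functions in $L^1[0,1]$. It is path-connected, through the paths $t\mapsto f\mathbf 1_{[0,t]}$. Identify integers with constant functions, and put
$$N_j(f)=\inf_{n\in\mathbb Z}\big(\nu_j(n)+\|f-n\|_{L^1}\big).$$
This function is symmetric and subadditive, and
$$\min\big(\|f\|_{L^1},1/M_j\big)\le N_j(f)\le\|f\|_{L^1}.$$
So it defines a complete invariant metric on $F$ that induces the $L^1$ topology.

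Let $\bar f$ be the least median of $f$, that is, the least integer $n$ for which $\{f\le n\}$ has measure at least $1/2$. Then $\overline{kf}=k\bar f$ for $k\ge1$. For every integer $n$ we have $\|f-\bar f\|_{L^1}\le\|f-n\|_{L^1}$, and hence $|\bar f-n|\le2\|f-n\|_{L^1}$. Since $\nu_j(\bar f)\le\nu_j(n)+|\bar f-n|$, it follows that
$$N_j(f)\le\nu_j(\bar f)+\|f-\bar f\|_{L^1}\le3N_j(f).$$
If $kN_j(f)\le j/3$, then $k\nu_j(\bar f)\le j$, and Lemma 4.2 gives
$$kN_j(f)\le3\big(\nu_j(k\bar f)+\|kf-k\bar f\|_{L^1}\big)\le9N_j(kf). \tag{10}$$

Define
$$G=\{(f_j)_{j\ge1}:\ f_j\in F,\ N_j(f_j)/j\to0\},\qquad\|(f_j)\|=\max_j\frac{N_j(f_j)}j .$$
This abelian group is complete. Its finitely supported elements form a dense, separable, connected subgroup, so $G$ is Polish and connected. By (10), $k\|g\|\le1/3$ implies $k\|g\|\le9\|kg\|$. So the metric is minimal by (1).

Let $g_j\in G$ have the constant function $1$ in coordinate $j$ and zero elsewhere. Then $g_j\ne0$, and (5) gives $\|sg_j\|\le1/j$ for all $s\in S$. Hence $S$ is not NSS for $G$.

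Finally, let $\pi$ be a continuous homomorphism from $G$ into a Banach–Lie group. By Lemma 4.1 and Theorem A, $S$ is NSS for the target. So $\pi(g_j)=1$ for all large $j$. Since $g_j\to0$, the map $\pi$ is not injective on any identity neighbourhood. ∎

## 5. Proof of Proposition D

As in the proof of [BDG, Theorem 2.2], we use the adjoint representation to pass to the centre.

The group $\Pi$ is discrete, because $\exp$ is injective near $0$. Since $\Pi$ is finitely generated, its real span $W$ is finite-dimensional, and $\Pi$ is a lattice in $W$. Let $f_1,\dots,f_d$ be the coordinate functionals on $W$ for a basis of this lattice.

Let $S$ be a Jamison sequence. Suppose that $g^{n_k}=\exp X_k$ with $\|X_k\|<\varepsilon$ for all $k$, where $\varepsilon$ is sufficiently small in terms of $G$ and $S$.

The homomorphism $\operatorname{Ad}:G\to GL(\mathfrak g)$ is norm-continuous, and $S$ is NSS for $GL(\mathfrak g)$ by (K2). So $\operatorname{Ad}g=I$, and therefore $e^{\operatorname{ad}X_k}=I$ for all $k$. The operator exponential is injective near $0$, so $\operatorname{ad}X_k=0$. Thus $X_k\in\mathfrak z$, and
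$$n_kX_0-X_k\in\Pi\qquad\text{for all }k .$$

It follows that $\operatorname{dist}(X_0,W)\le\varepsilon/n_k$ for all $k$. Since $W$ is closed, $X_0\in W$, and then every $X_k$ lies in $W$. Hence
$$\operatorname{dist}\big(n_kf_i(X_0),\mathbb Z\big)\le\varepsilon\|f_i\|\qquad\text{for all }i,k .$$
For small $\varepsilon$, the Jamison property forces $f_i(X_0)\in\mathbb Z$ for each $i$. So $X_0\in\Pi$ and $g=1$. ∎
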